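\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\uh}{\widehat u}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{A Sharp Analysis of Likelihood-based Estimators in the Plackett--Luce Model under Adaptive Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

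\begin{document}
\maketitle

\begin{abstract}
Tournaments, online games and evaluation platforms schedule comparisons in response to earlier results, whereas the entrywise theory of the Plackett--Luce model treats the comparison graph as fixed. In this paper, we develop an entrywise theory for arbitrary adaptive schedules. After polynomially many comparisons, the full, marginal and quasi-likelihood estimators recover all $n$ utilities with error $O(\sqrt{(\log n)^3/\lambda})$, where $\lambda$ is the spectral gap of the realized information matrix. The bound holds at all times simultaneously, can be evaluated from the data, and places no restriction on the range of the utilities, the comparison sizes or the degrees. We prove that this rate is minimax optimal, even for one prescribed utility difference and two rounds of comparisons. Hence $(\log n)^3$ is the exact threshold for uniform consistency under adaptive scheduling, and the normal approximations available for fixed graphs can fail completely. For general graphs, we show that the spectral profile determines the minimax rate within a factor $\sqrt{\log n}$, while effective resistance can understate the error by a factor $\sqrt n$. The upper bounds extend to random utility models with log-concave noise.
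\end{abstract}

\noindent\emph{MSC subject classifications:} Primary 62F07; secondary 62C20, 62L12.

\noindent\emph{Keywords:} Adaptive design, entrywise error, minimax rate, Plackett--Luce model, spectral profile.

\section{Introduction}

Rankings assembled from many small comparisons are used to rate athletes, grade examination scripts and evaluate language models. The standard description of such data is the Plackett--Luce (PL) model \cite{Luce,Plackett}, which assigns a latent utility to each of $n$ objects. Its pairwise version is the Bradley--Terry (BT) model \cite{BT}. Since the aim is to place individual objects, the relevant measure of accuracy is the largest error in a utility difference.

Much is known about this entrywise error when the comparison graph is chosen without reference to the outcomes. Han and Xu \cite{HX} proved uniform consistency and asymptotic normality of several likelihood-based estimators on heterogeneous hypergraphs. Recent work covers general fixed graphs in the BT model \cite{HLX,YM}.

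In practice, the graph often depends on the outcomes. Winners advance in knockout tournaments, racehorses move between classes, Swiss tournaments pair players with similar records, and evaluation platforms sample the pairs about which they are least certain \cite{Arena}. This feedback does not change the likelihood, so the usual estimators are still applied. However, one can no longer condition on the graph, which is the first step in the existing entrywise analyses. This paper determines how much of the theory survives. We first review the most relevant literature.

\subsection{Related Work}

For Erd\H os--R\'enyi graphs, leave-one-out arguments give optimal entrywise rates and asymptotic normality in the BT model \cite{CFMW,CGZ,GSZ}. Heterogeneous graphs were treated by a chaining method in \cite{HXC} and, for the PL model, in \cite{HX}. Effective resistance was identified as the natural error scale in \cite{HOS,Chen}, and outcome-independent adversarial edges were considered in \cite{YCOM}. The closest results to ours concern an arbitrary fixed graph with spectral gap $\lambda$. Yang and Ma \cite{YM} obtain the rate $\lambda^{-1/2}$ up to logarithmic and dynamic-range factors. Han, Luo and Xu \cite[Theorem 4.1]{HLX} prove that, if the utilities have bounded range and $\lambda/(\log n)^2\to\infty$, then with probability at least $1-n^{-2}$ the BT maximum likelihood estimator (MLE) exists and has entrywise error
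\begin{equation}\label{eq:fixed}
O\Big(\sqrt{\frac{\log n}{\lambda}}+\frac{(\log n)^2}{\lambda}\Big).
\end{equation}

For adaptively collected data, the general tool is a self-normalized confidence ellipsoid \cite{LW,APS,Faury}. Applied to one coordinate, it loses a factor of order $\sqrt n$ relative to fixed designs \cite{Jun}, and this loss is unavoidable in linear regression \cite{Lattimore}. The literature on active ranking analyzes particular sampling algorithms \cite{Heckel,CCL}, rather than data produced by an unknown rule. In educational assessment, adaptive pairing has been observed to inflate the apparent reliability of BT estimates \cite{BV}. We know of no earlier entrywise theory with growing $n$ that covers arbitrary adaptive schedules and avoids the factor $\sqrt n$.

\subsection{Contributions}

Our results can be summarized as follows.

\begin{itemize}
\item For every utility vector and every adaptive schedule, we bound the entrywise error of the full MLE, the marginal MLE and the quasi-MLE (QMLE) with explicit constants (Theorems~\ref{thm:gap} and \ref{thm:profile}). The bound can be evaluated at the estimate and holds at all times. It therefore gives simultaneous confidence intervals that remain valid under optional stopping.

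\item Among schedules whose realized graph has spectral gap at least $\lambda$, the minimax error is of order $\min\{1,\sqrt{(\log n)^3/\lambda}\}$ (Theorem~\ref{thm:minimax}). A comparison with \eqref{eq:fixed} shows that adaptivity costs a factor $\log n$ once $\lambda\geq(\log n)^3$. We also give a two-round rule under which the MLE declares one of two equal objects significantly better, with probability tending to one (Theorem~\ref{thm:wald}).

\item Without a spectral gap, the minimax error is determined within a factor $\sqrt{\log n}$ by the spectral profile of the realized graph (Theorem~\ref{thm:lower}). If only the effective resistance is controlled, the factor $\sqrt n$ cannot be avoided (Theorem~\ref{thm:resistance}).

\item The upper bound holds for a general class of losses (Theorem~\ref{thm:general}), including the likelihoods of random utility models with log-concave noise, such as the multiway Thurstone model (Theorem~\ref{thm:rum}).
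\end{itemize}

The upper bounds rest on one observation. Cut the error vector of the MLE between two levels. The resulting \emph{layer}, added to the true utilities, fits the data at least as well as the true utilities do. A layer with $k$ nonzero entries belongs to a family of complexity about $k\log n$, whatever the schedule. A likelihood ratio inequality then bounds its height, and there are only $\log_2 n$ dyadic layers. The ingredients have classical origins. Truncation between levels is the De Giorgi--Stampacchia method \cite{Stampacchia}, the lattice inequality comes from discrete convex analysis \cite{Murota}, and the square-root likelihood ratio is a standard device \cite{Zhang}. In ranking, level sets of the error were used in \cite{HXC,HX}, and truncations of voltage profiles in \cite{HLX}.

The lower bounds let the scheduler play many disjoint matches, pick the lopsided ones, and connect them in series. We arrange that luck and a real difference in strength produce the same data. The ambiguity then accumulates along the series.

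\subsection{Organization}

Section~\ref{sec:setup} describes the model and adaptive schedules. Section~\ref{sec:est} introduces the estimators and the layer inequality. Section~\ref{sec:gap} states the results for graphs with a spectral gap, which are the easiest to compare with earlier work. Section~\ref{sec:general} treats general graphs and losses. All proofs are in the appendices.

\subsection{Notation}

Let $[n]=\{1,\ldots,n\}$, where $n\geq2$. For $x\in\R^n$, let $\osc(x)=\max_jx_j-\min_jx_j$, and let $\|x\|_0$ be the number of nonzero entries. The operations $\vee$, $\wedge$ and $(\cdot)_+$ act coordinatewise. A scalar combined with a vector stands for that multiple of the all-ones vector $\one$. A \emph{Laplacian} is a symmetric matrix $H$ with nonpositive off-diagonal entries and zero row sums, so that $v^\top Hv=\sum_{j<k}|H_{jk}|(v_j-v_k)^2$. Its second smallest eigenvalue is $\lambda_2(H)$. Its largest effective resistance is $R(H)=\sup\osc(v)^2/v^\top Hv$, where the supremum is over nonconstant $v$. A function $F$ is \emph{submodular} if $F(x\vee y)+F(x\wedge y)\leq F(x)+F(y)$, and \emph{shift invariant} if $F(x+c)=F(x)$ for all $c\in\R$. The positive constants $c$ and $C$ may change between occurrences.

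\section{Problem Set-up}\label{sec:setup}

\subsection{The PL Model}

Given utilities $u\in\R^n$, object $j$ is chosen from a set $S\ni j$ with probability
\[
p_j(u;S)=\frac{e^{u_j}}{\sum_{k\in S}e^{u_k}}.
\]
A ranking $\pi(1)\succ\pi(2)\succ\cdots$ of a set $T$ is generated by repeated choices without replacement. Equivalently, one sorts the values $u_j+\varepsilon_j$, $j\in T$, where the $\varepsilon_j$ are independent standard Gumbel variables \cite{Yellott}.

The true utility vector $u^*$ is identified up to a shift. We measure the error of an estimate $\uh$ by $\osc(\uh-u^*)$, the largest error in a utility difference. If both vectors sum to zero, this lies between $\|\uh-u^*\|_\infty$ and $2\|\uh-u^*\|_\infty$.

\subsection{Comparison Data}

The $i$th comparison has a set $T_i\subseteq[n]$ and a depth $1\leq y_i\leq|T_i|-1$. Its outcome is the list $\pi_i(1)\succ\cdots\succ\pi_i(y_i)$ of the top $y_i$ objects. The ranking is complete when $y_i=|T_i|-1$.

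\begin{Definition}[Schedule]
A \emph{schedule} is a rule that, at each time, either stops or selects the next pair $(T_i,y_i)$, using the earlier comparisons, their outcomes and auxiliary randomness. Conditionally on all of this information, the $i$th outcome follows the PL model on $T_i$ with utilities $u^*$. A schedule is a \emph{fixed design} if the pairs $(T_i,y_i)$ are deterministic.
\end{Definition}

The statistician observes the comparisons and their outcomes in order, but does not know the rule. A set may be compared more than once.

\subsection{Comparison Graphs}

After $N$ comparisons, join two objects by one edge for each comparison that contains both. The Laplacian of this multigraph is
\[
L_N=\sum_{i\leq N}\ \sum_{\{j,k\}\subseteq T_i}(e_j-e_k)(e_j-e_k)^\top .
\]
We write $L$ for its value when the schedule stops. It is random and is correlated with the outcomes.

The next two assumptions are standard \cite{HX}. Our main upper bounds do not use them. They are needed when a result is expressed through $L_N$ instead of the information matrix.

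\begin{Assumption}\label{ap:range}
$\osc(u^*)\leq B$ for a constant $B$.
\end{Assumption}

\begin{Assumption}\label{ap:size}
$|T_i|\leq M$ for all $i$, for a constant $M\geq2$.
\end{Assumption}

\section{Utility Estimation}\label{sec:est}

\subsection{The Likelihood Approach}

Let $S_{i,s}=T_i\setminus\{\pi_i(1),\ldots,\pi_i(s-1)\}$. For a given schedule, the scheduling probabilities do not involve $u$. Up to a constant, the negative log-likelihood after $N$ comparisons is therefore
\[
l_1(u)=-\sum_{i\leq N}\sum_{s\leq y_i}\log p_{\pi_i(s)}(u;S_{i,s}).
\]
Its minimizer is the marginal MLE, or the full MLE if all rankings are complete.

\begin{remark}
A ranking is itself an adaptive sequence of single choices, since $S_{i,s}$ depends on the previous choices. A theory that permits adaptive schedules thus handles all depths at once. In particular, the randomness of the Hessian of $l_1$, which required a separate argument in \cite{HX}, causes no difficulty here.
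\end{remark}

\subsection{The Quasi-likelihood Approach}

When the rankings are complete, one may instead break them into pairs and minimize
\[
l_2(u)=-\sum_{i\leq N}a_i\sum_{s<s'}\log p_{\pi_i(s)}\big(u;\{\pi_i(s),\pi_i(s')\}\big).
\]
Here each weight $a_i\in(0,1/|T_i|]$ is selected together with $T_i$. Weighted breaking was studied in \cite{KO}. Under Assumption~\ref{ap:size} we take $a_i=1/M$, which gives the QMLE of \cite{HX}.

From now on, $l$ denotes either $l_1$ or $l_2$, and $\uh$ denotes a minimizer of $l$. We call $I_N(u)=\nabla^2l(u)$ the \emph{information matrix}.

\begin{Proposition}\label{prop:basic}
The function $l$ is shift invariant and submodular. The matrix $I_N(u)$ is a Laplacian, and $I_N(u+v)\succeq e^{-\osc(v)}I_N(u)$ for all $u,v\in\R^n$. Under Assumptions~\ref{ap:range}--\ref{ap:size}, $I_N(u^*)\succeq cL_N$, where $c$ depends only on $B$ and $M$.
\end{Proposition}

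\subsection{Layers of the Estimation Error}

\begin{Definition}[Layers]
A \emph{layer} of $\Delta\in\R^n$ of height $h\geq0$ is a vector of the form $(\Delta-a)_+\wedge h$ or $-\{(a-\Delta)_+\wedge h\}$, where $a\in\R$.
\end{Definition}

\begin{Proposition}[Layer inequality]\label{prop:layer}
Let $F$ be shift invariant and submodular. For all $u,\Delta\in\R^n$ and every layer $v$ of $\Delta$,
\begin{equation}\label{eq:layer}
F(u+v)+F(u+\Delta-v)\leq F(u)+F(u+\Delta).
\end{equation}
\end{Proposition}

Taking $F=l$, $u=u^*$ and $\Delta=\uh-u^*$ gives
\[
0\leq l(\uh-v)-l(\uh)\leq l(u^*)-l(u^*+v).
\]
The middle term measures the curvature of the observed likelihood along $v$. The last term is a log-likelihood ratio between the truth and a perturbation of only $\|v\|_0$ coordinates. Such ratios can be controlled without any knowledge of the schedule.

\section{Results for Comparison Graphs with a Spectral Gap}\label{sec:gap}

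\subsection{Uniform Consistency}

Fix $\delta\in(0,1)$ and let
\[
\beta_N=4\log(3nN/\delta).
\]

\begin{thm}[Uniform consistency]\label{thm:gap}
For every $u^*\in\R^n$ and every schedule, with probability at least $1-\delta$, the following statements hold for all $N\geq1$.
\begin{enumerate}
\item[(i)] If $\lambda_2(I_N(u^*))\geq88\beta_N$, then $\uh$ exists, is unique up to a shift, and satisfies
\begin{equation}\label{eq:gap}
\osc(\uh-u^*)\leq20\,(\log_2n)\sqrt{\frac{\beta_N}{\lambda_2(I_N(u^*))}}.
\end{equation}
\item[(ii)] If $\uh$ exists and $\lambda_2(I_N(\uh))\geq88\beta_N$, then \eqref{eq:gap} holds with $I_N(\uh)$ in place of $I_N(u^*)$.
\end{enumerate}
\end{thm}

The bound in (ii) is observable. It gives confidence intervals for all utility differences, and hence for all ranks, that may be inspected after every comparison. The range of $u^*$, the sizes $|T_i|$ and the degrees enter only through the information matrix.

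Adding comparisons cannot decrease the spectral gap in (i). A small amount of random exploration therefore protects against any other scheduling decisions.

\begin{thm}[Random graphs with adaptive additions]\label{thm:random}
Consider a random hypergraph that contains each set of size $m\in\{2,\ldots,M\}$ independently with probability at least $p^{(m)}$, and let $\xi=\sum_{m=2}^Mn^{m-1}p^{(m)}$. Suppose that a schedule compares all its edges, in any order, together with arbitrary further sets, and makes at most $n^A$ comparisons for a constant $A$. Under Assumptions~\ref{ap:range}--\ref{ap:size}, if $\xi/(\log n)^3\to\infty$, then with probability $1-O(n^{-2})$ the estimator $\uh$ exists and
\[
\osc(\uh-u^*)\leq C\sqrt{(\log n)^3/\xi}.
\]
\end{thm}

Even with no further sets, this improves \cite[Theorem 4.1]{HX}, whose bound has an extra factor equal to the ratio of the upper and lower degree parameters.

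\subsection{Minimax Optimality}

Fix $A\geq1$ and $M\geq2$. Let $\mathfrak C$ be the class of pairs consisting of a vector $u^*$ with $\osc(u^*)\leq1$ and a schedule that makes at most $n^{A+3}$ comparisons, each of size at most $M$. For a property of the final Laplacian $L$, let $\mathfrak C[\,\cdot\,]$ be the subclass in which the property holds almost surely. Define the minimax risk
\[
\mathfrak R[\,\cdot\,]=\inf_{\widetilde u}\ \sup_{\mathfrak C[\,\cdot\,]}\ \EE\min\{1,\osc(\widetilde u-u^*)\},
\]
where the infimum is over all estimators. The loss is taken to be one when an estimator is undefined.

\begin{thm}[Minimax rate]\label{thm:minimax}
There are constants $c,C$, depending only on $A$ and $M$, such that for all large $n$ and all $1\leq\lambda\leq n^A$,
\[
c\min\Big\{1,\sqrt{\frac{(\log n)^3}{\lambda}}\Big\}\leq\mathfrak R[\lambda_2(L)\geq\lambda]\leq C\min\Big\{1,\sqrt{\frac{(\log n)^3}{\lambda}}\Big\}.
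\]
The MLE attains the upper bound, and so does the QMLE when rankings are complete. The lower bound holds already for estimating $u_1^*-u_2^*$ from two rounds of pairwise comparisons.
\end{thm}

Thus uniform consistency over the class is possible if and only if $\lambda/(\log n)^3\to\infty$. By \eqref{eq:fixed}, in the range $(\log n)^2\ll\lambda\leq(\log n)^3$ the BT MLE is consistent for every fixed design, while no estimator is consistent for all adaptive schedules. The power $(\log n)^3$ also appears in the sufficient conditions of \cite{HXC,HX}. It is not needed for fixed pairwise designs, but it is the correct order for adaptive ones.

\subsection{Failure of Asymptotic Normality}

On $\mathfrak C[\lambda_2(L)\geq\lambda]$, the standard error of a utility difference computed from $I_N(u^*)$ is $O(\lambda^{-1/2})$. Theorem~\ref{thm:minimax} shows that, when $\lambda\to\infty$, no estimator is accurate on this scale throughout the class. The next result exhibits the failure under a single rule that has no prior information about the objects.

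\begin{thm}[Luck is indistinguishable from strength]\label{thm:wald}
Let $1\leq\lambda\leq n^A$. There are numbers $z_n\asymp\min\{1,\sqrt{(\log n)^3/\lambda}\}$ and two-round pairwise schedules $\mathsf S_n$ with $\lambda_2(L)\geq\lambda$ almost surely, whose second round is determined by the first-round win counts and independent coin flips, with the following properties when $u^*=0$.
\begin{enumerate}
\item[(i)] The law of the data is within $o(1)$, in total variation, of a mixture of laws generated by fixed designs with $\lambda_2(L)\geq\lambda$ and utility vectors with $\osc(u)\leq1$ and $u_1-u_2=z_n$.
\item[(ii)] If $\lambda/(\log n)^2\to\infty$, then with probability tending to one the MLE exists and $\uh_1-\uh_2\geq z_n/2$. Moreover, the Wald statistic for the true hypothesis $u_1^*=u_2^*$ tends to infinity in probability.
\end{enumerate}
\end{thm}

By (i), any procedure that reliably detects the difference $z_n$ under fixed designs must report a difference under $\mathsf S_n$, although all objects are equal.

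\section{Results for General Comparison Graphs}\label{sec:general}

\subsection{Uniform Consistency}

The spectral gap records only the worst bottleneck in a graph. The following refinement records the worst bottleneck at each size. It is the counting-measure version of the spectral profile in \cite{GMT}.

\begin{Definition}[Spectral profile]
For a Laplacian $H$ and $k\geq1$, let
\[
\Lambda_H(k)=\min\Big\{\frac{v^\top Hv}{\|v\|_2^2}:\ 0<\|v\|_0\leq k\wedge\frac n2\Big\},\qquad
\Gamma(H)=\sum_{j=1}^{J}\frac1{\sqrt{\Lambda_H(2^j)}},\qquad J=\lfloor\log_2n\rfloor .
\]
\end{Definition}

\begin{Lemma}\label{lem:profile}
For every Laplacian $H$, we have $\lambda_2(H)/2\leq\Lambda_H(n)\leq\lambda_2(H)$ and $\Lambda_H(k)\geq1/(kR(H))$. Consequently,
\[
\Gamma(H)\leq\min\Big\{(\log_2n)\sqrt{2/\lambda_2(H)},\ 4\sqrt{nR(H)}\Big\}.
\]
\end{Lemma}

\begin{thm}\label{thm:profile}
For every $u^*\in\R^n$ and every schedule, with probability at least $1-\delta$, the following statements hold for all $N\geq1$.
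\begin{enumerate}
\item[(i)] If $I=I_N(u^*)$ satisfies $\Lambda_I(n)\geq44\beta_N$, then $\uh$ exists, is unique up to a shift, and
\[
\osc(\uh-u^*)\leq14\sqrt{\beta_N}\,\Gamma(I).
\]
\item[(ii)] If $\uh$ exists and $I=I_N(\uh)$ satisfies $\Lambda_I(n)\geq44\beta_N$, then the same bound holds for this $I$.
\end{enumerate}
\end{thm}

The proof uses little about the PL model. We isolate what is needed for a general loss $F_t=\sum_{s\leq t}f_s$ that accumulates over steps $s=1,2,\ldots$. Let $\mathcal V=[0,1]^n\cup[-1,0]^n$.

\begin{Assumption}\label{ap:loss}
There are a filtration $(\F_s)$, continuous random functions $f_s:\R^n\to\R$ that are $\F_s$-measurable, $\F_{s-1}$-measurable Laplacians $H_s$, and a constant $b\geq1$, such that:
\begin{enumerate}
\item[(a)] $f_s$ is shift invariant and submodular;
\item[(b)] $\EE[\exp\{f_s(u^*)-f_s(u^*+v)\}\mid\F_{s-1}]\leq\exp(-v^\top H_sv)$ for every $v\in\mathcal V$;
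\item[(c)] $\tr H_s\leq b$, and $v\mapsto f_s(u^*+v)$ is $b$-Lipschitz on $[-1,1]^n$ for the norm $\|\cdot\|_\infty$.
\end{enumerate}
\end{Assumption}

After a schedule stops, we set $f_s=0$ and $H_s=0$.

\begin{thm}\label{thm:general}
Under Assumption~\ref{ap:loss}, let $H^{(t)}=\sum_{s\leq t}H_s$ and $\gamma_t=\log(66nbt^3/\delta)$. With probability at least $1-\delta$, for every $t$ such that $\Lambda_{H^{(t)}}(n)>2\gamma_t$, the function $F_t$ attains its minimum and every minimizer $\uh$ satisfies
\[
\osc(\uh-u^*)\leq2\sqrt{2\gamma_t}\,\Gamma(H^{(t)}).
\]
\end{thm}

In a \emph{log-concave random utility model}, the objects in $T_i$ are sorted by $u_j^*+\varepsilon_{ij}$, where the $\varepsilon_{ij}$ are fresh independent variables with a known, everywhere positive, log-concave density $\varphi$. The top $y_i$ objects are reported in order. Gaussian noise gives the Thurstone model.

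\begin{Lemma}\label{lem:verify}
Assumption~\ref{ap:loss} holds in each of the following cases.
\begin{enumerate}
\item[(i)] The loss $l_1/2$, with one step per choice, $b=1$ and $\sum_sH_s=I_N(u^*)/(8e)$.
\item[(ii)] The loss $l_2/2$, with one step per comparison, $b=n$ and $\sum_sH_s=I_N(u^*)/(8e)$.
\item[(iii)] Half the negative log-likelihood of a log-concave random utility model under Assumptions~\ref{ap:range}--\ref{ap:size}, with one step per comparison and $\sum_sH_s=cL_N$. Here $b$ and $c$ depend only on $\varphi$, $B$ and $M$.
\end{enumerate}
\end{Lemma}

\begin{thm}[Random utility models]\label{thm:rum}
Consider a log-concave random utility model under Assumptions~\ref{ap:range}--\ref{ap:size} and any schedule. There is $C=C(\varphi,B,M)$ such that, with probability at least $1-\delta$, for all $N$ with $\Lambda_{L_N}(n)\geq C\beta_N$, an MLE exists and every MLE satisfies $\osc(\uh-u^*)\leq C\sqrt{\beta_N}\,\Gamma(L_N)$.
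\end{thm}

\subsection{Minimax Optimality}

The sum over scales in $\Gamma$ cannot be avoided. Each scale contributes to the minimax error.

\begin{thm}\label{thm:lower}
Fix $\alpha\in[0,2)$. Let $\Lambda:[1,\infty)\to(0,\infty)$ be nonincreasing, with $k^\alpha\Lambda(k)$ nondecreasing and $1\leq\Lambda(1)\leq n^A$. Let $\mathfrak R_\Lambda=\mathfrak R[\Lambda_L(k)\geq\Lambda(k)\text{ for all }k\in[\lfloor n/2\rfloor]]$. For $n\geq n_0(\alpha,A)$,
\[
c\min\Big\{1,\sum_{j=1}^J\sqrt{\frac{\log(2n/2^j)}{\Lambda(2^j)}}\Big\}\leq\mathfrak R_\Lambda\leq C\min\Big\{1,\sum_{j=1}^J\sqrt{\frac{\log n}{\Lambda(2^j)}}\Big\},
\]
where $c$ and $C$ depend only on $A$ and $M$.
\end{thm}

The two sides have the same order when $\Lambda$ is constant, and they always agree within a factor of order $\sqrt{\log n}$. For the lattice-type profile $\Lambda(k)=wk^{-2/d}$ with $d>1$, the rate is $\min\{1,n^{1/d}/\sqrt w\}$ within that factor.

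For fixed designs, the standard error of a utility difference is of the order of the square root of an effective resistance. Under adaptive scheduling, a resistance bound gives much less.

\begin{thm}\label{thm:resistance}
For all large $n$ and all $n^{-A}\leq R_0\leq1$,
\[
c\min\{1,\sqrt{nR_0}\}\leq\mathfrak R[R(L)\leq R_0]\leq C\min\{1,\sqrt{nR_0\log n}\},
\]
where $c$ and $C$ depend only on $A$ and $M$.
\end{thm}

In particular, consistency can be impossible even when every effective resistance is at most $1/n$.

\begin{remark}
The schedules used to prove Theorems~\ref{thm:lower} and \ref{thm:resistance} may treat objects differently before any outcome is seen, as a seeding committee does. This is covered by the definition of $\mathfrak C$, because the rule is unknown. Theorem~\ref{thm:wald} shows that, in the spectral gap case, a rule driven by outcomes alone already produces the full error.
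\end{remark}

\section{Summary}

We studied likelihood-based estimation in the PL model when comparisons are scheduled in response to earlier outcomes. The usual estimators remain uniformly consistent on well-connected graphs. They attain the minimax rate $\sqrt{(\log n)^3/\lambda}$ and admit observable error bounds that hold at all times. Two conclusions from the fixed-design theory are lost. Wald intervals need not be valid, and effective resistance no longer describes the error.

Several questions remain. For polynomially decaying profiles, our upper and lower bounds differ by a factor of order $\sqrt{\log n}$. The lower bounds use repeated comparisons and are worst-case statements over classes of graphs, so they do not identify the best rate for each realized graph. They also assume that the rule is unknown. It would be useful to find out which known rules, such as Swiss pairing, admit efficient normal inference. Finally, the constants in Theorem~\ref{thm:gap} are conservative, and practical use would call for sharper ones.

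\appendix
\section*{Appendices}

Appendix~\ref{app:notation} collects notation. Appendix~\ref{app:prop} proves the propositions. The upper and lower bounds are proved in Appendices~\ref{app:upper} and \ref{app:lower}, and the deferred lemmas in Appendix~\ref{app:lemmas}.

\section{Notation List}\label{app:notation}

\begin{itemize}
\item $N$ counts comparisons and $t$ counts steps. For $l_1$, a step is a single choice, so $t\leq nN$.
\item $L_N$ is the comparison Laplacian, $I_N(u)$ is the Hessian of $l$, and $H^{(t)}$ is the matrix in Theorem~\ref{thm:general}.
\item $\beta_N=4\log(3nN/\delta)$, $\gamma_t=\log(66nbt^3/\delta)$ and $J=\lfloor\log_2n\rfloor$.
\item $\Var_p(v)$ is the variance of $v_j$ when $j$ has distribution $p$.
\end{itemize}

\section{Proofs of Propositions~\ref{prop:basic}--\ref{prop:layer}}\label{app:prop}

\subsection{Proof of Proposition~\ref{prop:basic}}

Each summand of $l$ is a positive multiple of a function $\phi(u)=\log\sum_{j\in S}e^{u_j}-u_Y$ with $Y\in S$. This function is shift invariant. With $p=p(u;S)$,
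\[
x^\top\nabla^2\phi(u)x=\Var_p(x)=\sum_{\{j,k\}\subseteq S}p_jp_k(x_j-x_k)^2 .
\]
Thus the Hessian is a Laplacian. Its off-diagonal entries are nonpositive, so $\phi$ is submodular.

If $q=p(u+v;S)$, then $q_j\geq e^{-\osc(v)}p_j$ for all $j\in S$. Hence
\begin{equation}\label{eq:tilt}
\Var_q(x)=\min_{a\in\R}\sum_jq_j(x_j-a)^2\geq e^{-\osc(v)}\Var_p(x).
\end{equation}
Under Assumptions~\ref{ap:range}--\ref{ap:size}, every choice probability at $u^*$ is at least $e^{-B}/M$. The last claim follows by keeping the first choice of each comparison in $l_1$, or all pairs in $l_2$. \qed

\subsection{Proof of Proposition~\ref{prop:layer}}

Apply submodularity to $x+a$ and $x+z$, where $x,z\in\R^n$ and $a\in\R$. By shift invariance,
\begin{equation}\label{eq:split}
F(x+(z-a)_+)+F(x+z\wedge a)\leq F(x)+F(x+z).
\end{equation}
Let $v=(\Delta-a)_+\wedge h$. Write $\Delta=p+v+q$, where $p=(\Delta-a-h)_+$ and $q=\Delta\wedge a$. Use \eqref{eq:split} first with $x=u$, $z=v+q$ and level $a$, and then with $x=u+q$, $z=p+v$ and level $h$. This gives
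\begin{align*}
F(u+v)+F(u+q)&\leq F(u)+F(u+v+q),\\
F(u+q+p)+F(u+q+v)&\leq F(u+q)+F(u+\Delta).
\end{align*}
Adding the two inequalities proves \eqref{eq:layer}. A layer of the second form equals $\{(\Delta-a+h)_+\wedge h\}-h$. It differs from a layer of the first form by a constant, so \eqref{eq:layer} holds for it as well. \qed

\section{Proofs of the Upper Bounds}\label{app:upper}

\subsection{Proof of Theorem~\ref{thm:general}}

\subsubsection{Preparation}

\begin{Lemma}\label{lem:ratio}
Under Assumption~\ref{ap:loss}, with probability at least $1-\delta$,
\begin{equation}\label{eq:ratio}
Z_t(v):=F_t(u^*)-F_t(u^*+v)+v^\top H^{(t)}v\leq\gamma_t\|v\|_0\qquad\text{for all }t\geq1,\ v\in\mathcal V.
\end{equation}
\end{Lemma}

\begin{proof}
Since $H_s$ is $\F_{s-1}$-measurable, condition (b) gives $\EE e^{Z_t(v)}\leq1$ for every fixed $t$ and $v\in\mathcal V$. Fix $t$, and let $K=\lceil2bt\rceil$ and $\gamma'=\log(4nKt(t+1)/\delta)$. At most $2(nK)^k$ vectors in $\mathcal V\cap(\mathbb Z/K)^n$ have exactly $k$ nonzero entries. By Markov's inequality, the probability that one of these grid vectors satisfies $Z_t(v)>\gamma'\|v\|_0$ is at most
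\[
2\sum_{k\geq1}(nKe^{-\gamma'})^k\leq\frac{\delta}{t(t+1)}.
\]
These probabilities sum to $\delta$ over $t$. We work outside the exceptional events.

Given a nonzero $v\in\mathcal V$, round each entry toward zero to obtain a grid vector $v'$. Then $\|v'\|_0\leq\|v\|_0$, and both $\|v-v'\|_\infty$ and $\osc(v-v')$ are at most $1/K$. By (c),
\[
|F_t(u^*+v)-F_t(u^*+v')|\leq\frac{bt}K,\qquad
|v^\top H^{(t)}v-v'^\top H^{(t)}v'|\leq\frac2K\sum_{j<k}|H^{(t)}_{jk}|=\frac{\tr H^{(t)}}K\leq\frac{bt}K.
\]
Hence $Z_t(v)\leq\gamma'\|v'\|_0+1\leq(\gamma'+1)\|v\|_0$. Finally, $K\leq3bt$ and $t+1\leq2t$ give $\gamma'+1\leq\gamma_t$.
\end{proof}

\subsubsection{Chaining}

\begin{Lemma}\label{lem:chain}
Let $H$ be a Laplacian and let $\gamma>0$ satisfy $\Lambda_H(n)>2\gamma$. Suppose that $v^\top Hv\leq\gamma\|v\|_0$ for every layer $v$ of $\Delta$ of height at most one. Then $\osc(\Delta)\leq2\sqrt{2\gamma}\,\Gamma(H)$.
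\end{Lemma}

\begin{proof}
Sort the entries as $\Delta_{(1)}\geq\cdots\geq\Delta_{(n)}$. Put $m=\lfloor n/2\rfloor$ and $k_j=2^j\wedge(m+1)$. Then $k_j=2^j$ for $j<J$, and $k_J=m+1$. For $1\leq j\leq J$, define
\[
h_j=1\wedge(\Delta_{(k_{j-1})}-\Delta_{(k_j)}),\qquad v=(\Delta-\Delta_{(k_j)})_+\wedge h_j .
\]
This layer has at most $k_j-1\leq2^j\wedge(n/2)$ nonzero entries, and at least $2^{j-1}$ of its entries equal $h_j$. Therefore
\[
\Lambda_H(2^j)\,2^{j-1}h_j^2\leq v^\top Hv\leq\gamma\,2^j .
\]
It follows that $h_j\leq\sqrt{2\gamma/\Lambda_H(2^j)}<1$, so that $h_j=\Delta_{(k_{j-1})}-\Delta_{(k_j)}$. Summing over $j$ gives $\Delta_{(1)}-\Delta_{(m+1)}\leq\sqrt{2\gamma}\,\Gamma(H)$.

The negative of a layer of $-\Delta$ is a layer of $\Delta$. The same argument thus gives $\Delta_{(n-m)}-\Delta_{(n)}\leq\sqrt{2\gamma}\,\Gamma(H)$. Since $\Delta_{(m+1)}\leq\Delta_{(n-m)}$, the two bounds add up to the claim.
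\end{proof}

\subsubsection{Existence and the Error Bound}

Work on the event \eqref{eq:ratio}, and fix $t$ with $\Lambda_{H^{(t)}}(n)>2\gamma_t$. Let $D=2\sqrt{2\gamma_t}\,\Gamma(H^{(t)})$. For $0<\rho\leq\infty$, let $\mathcal B_\rho=\{u:\osc(u-u^*)\leq\rho\}$.

Suppose that $u^*+\Delta$ minimizes $F_t$ over $\mathcal B_\rho$, and let $v$ be a layer of $\Delta$ of height at most one. The vector $\Delta-v$ is obtained by applying a $1$-Lipschitz function to each entry of $\Delta$. Hence $u^*+\Delta-v\in\mathcal B_\rho$, and $F_t(u^*+\Delta-v)\geq F_t(u^*+\Delta)$. Proposition~\ref{prop:layer} now gives $F_t(u^*+v)\leq F_t(u^*)$. By \eqref{eq:ratio}, $v^\top H^{(t)}v\leq\gamma_t\|v\|_0$, and Lemma~\ref{lem:chain} yields $\osc(\Delta)\leq D$.

For finite $\rho$ a minimizer exists, since $\mathcal B_\rho$ is compact modulo shifts. Thus the minimum over $\mathcal B_\rho$ equals the minimum over $\mathcal B_D$ for every finite $\rho\geq D$, and the global minimum is attained. The case $\rho=\infty$ gives the bound for every global minimizer. \qed

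\subsection{Proofs of Theorems~\ref{thm:profile} and \ref{thm:rum}}

Apply Lemma~\ref{lem:verify}(i) or (ii), so that $F_t=l/2$ at the end of comparison $N$. In both cases
\[
\gamma_t\leq\log(66n^4N^3/\delta)\leq\beta_N.
\]
Since $16e<44$ and $8\sqrt e<14$, existence and the bound in Theorem~\ref{thm:profile}(i) follow from Theorem~\ref{thm:general}. By Proposition~\ref{prop:basic} and Lemma~\ref{lem:profile}, $\lambda_2(I_N(u))>0$ for all $u$. Hence $l$ is strictly convex on $\one^\perp$, which gives uniqueness.

For (ii), remain on the event \eqref{eq:ratio}. Let $v$ be a layer of $\uh-u^*$ of height at most one. Using $\nabla l(\uh)=0$ and Proposition~\ref{prop:basic},
\[
l(\uh-v)-l(\uh)=\int_0^1(1-x)\,v^\top I_N(\uh-xv)v\,dx\geq v^\top I_N(\uh)v\int_0^1(1-x)e^{-x}dx=\frac{v^\top I_N(\uh)v}{e}.
\]
By Proposition~\ref{prop:layer} and \eqref{eq:ratio}, the left side is at most $l(u^*)-l(u^*+v)\leq2\beta_N\|v\|_0$. Lemma~\ref{lem:chain} therefore applies with $H=I_N(\uh)/(8e)$ and $\gamma=\beta_N$, and proves (ii).

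Theorem~\ref{thm:rum} follows from Theorem~\ref{thm:general} and Lemma~\ref{lem:verify}(iii), because $\gamma_N\leq C\beta_N$. \qed

\subsection{Proofs of Theorems~\ref{thm:gap} and \ref{thm:random}}

Theorem~\ref{thm:gap} follows from Theorem~\ref{thm:profile} and Lemma~\ref{lem:profile}, since $14\sqrt2<20$.

For Theorem~\ref{thm:random}, let $L^0\preceq L$ be the contribution of the random hypergraph. It is a sum of independent positive semidefinite matrices of norm at most $M$. On $\one^\perp$, the smallest eigenvalue $\mu$ of $\EE L^0$ satisfies
\[
\mu\geq\sum_{m=2}^Mp^{(m)}\,n\binom{n-2}{m-2}\geq c\xi .
\]
The matrix Chernoff inequality \cite[Theorem 1.1]{Tropp} gives $\PP(\lambda_2(L^0)\leq\mu/2)\leq ne^{-\mu/(8M)}=O(n^{-2})$. Now apply Proposition~\ref{prop:basic} and Theorem~\ref{thm:gap}(i) with $\delta=n^{-2}$. \qed

\subsection{Upper Bounds in Theorems~\ref{thm:minimax}, \ref{thm:lower} and \ref{thm:resistance}}

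Take $\delta=n^{-A}$. On $\mathfrak C$ we have $\beta_N\leq C\log n$ and $I_N(u^*)\succeq cL$ at the final time. By Theorem~\ref{thm:profile}, with probability at least $1-n^{-A}$, either $\Lambda_L(n)\leq C\log n$ or
\[
\osc(\uh-u^*)\leq C\sqrt{\log n}\,\Gamma(L).
\]
In the first case, the last term of $\Gamma(L)$ gives $\sqrt{\log n}\,\Gamma(L)\geq c$. In both cases the truncated loss is at most $C\min\{1,\sqrt{\log n}\,\Gamma(L)\}$.

It remains to bound $\Gamma(L)$. For Theorems~\ref{thm:minimax} and \ref{thm:resistance}, use Lemma~\ref{lem:profile}. For Theorem~\ref{thm:lower}, use $\Lambda_L(2^j)\geq\Lambda(2^j\wedge\lfloor n/2\rfloor)\geq\Lambda(2^j)$. Each claimed rate is at least $n^{-A/2}$, so the exceptional probability is absorbed. \qed

\section{Proofs of the Lower Bounds}\label{app:lower}

\subsection{A Two-round Construction}

Fix positive integers $w$, $r$, $g_1\leq\cdots\leq g_r$ and $m_1,\ldots,m_r$ such that
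\begin{equation}\label{eq:params}
g_1\geq8\log n,\qquad m_i\geq64g_i,\qquad 1+2\sum_{i\leq r}m_i\leq n/4 .
\end{equation}
Form $r$ \emph{pools}, where pool $i$ consists of $m_i$ ordered pairs $(a,b)$ of objects. All the pairs are disjoint, and none contains object $1$ or $2$.

In the first round, each pair is compared $w$ times. Each pair then receives one of three labels: \emph{linked}, \emph{parked} or \emph{discarded}. The labels determine clusters $Q_1,\ldots,Q_{r+1}$ as follows.
\begin{itemize}
\item Object $1$ belongs to $Q_1$, and all other objects outside the pools belong to $Q_{r+1}$.
\item A linked pair in pool $i$ has $b\in Q_i$ and $a\in Q_{i+1}$.
\item A parked pair in pool $i$ has $a\in Q_{i+1}$. A discarded pair has $a\in Q_{r+1}$. In both cases $b$ belongs to no cluster and is called \emph{pendant}.
\end{itemize}
Let $\mathcal G$ be the event that, for every $i$, pool $i$ has at least $g_i$ linked pairs and at most $8g_i$ pairs that are linked or parked. On $\mathcal G$, the second round compares every two objects in the same cluster $w$ times. Otherwise it compares every two objects $w$ times. The order of play is determined by the labels. At most $wn^2$ comparisons are made in total.

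The final graph is well connected whatever the labels are.

\begin{Lemma}\label{lem:ladder}
There is an absolute constant $c_0>0$ such that, for all $1\leq k\leq n/2$,
\[
\Lambda_L(k)\geq\frac{c_0w}{\kappa(k)^2},\qquad\text{where}\quad\kappa(k)=1\vee\max_{i\leq r}\frac{(2k)\wedge(g_1+\cdots+g_i)}{g_i}.
\]
Moreover, $R(L)\leq(32+6\sum_{i\leq r}1/g_i)/w$.
\end{Lemma}

The proof is deferred to Appendix~\ref{app:ladder}. We next choose the utilities and the labels. Put $q_i=4g_i/m_i\leq1/16$.

\begin{Lemma}\label{lem:two}
Let $0\leq\epsilon_i\leq\sqrt{\log(1/q_i)/w}$, and suppose that $z=\sum_{i\leq r}\epsilon_i\leq1$. For every estimator $\widehat\theta$, there are a vector $u^*$ with $\osc(u^*)\leq1$ and a schedule of the above form such that
\[
\PP\big(|\widehat\theta-(u_1^*-u_2^*)|\geq z/2\big)\geq\tfrac12-\tfrac1n .
\]
\end{Lemma}

\begin{proof}
Consider a pair in pool $i$, and write $q=q_i$. Let $X$ be the number of first-round wins of $b$. Let $P_0$ and $P_1$ be the binomial laws of $X$ when $u_b-u_a$ equals $0$ and $\epsilon_i$, respectively. Then
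\begin{equation}\label{eq:chi}
\sum_x\frac{P_1(x)^2}{P_0(x)}=\big(1+\tanh^2(\epsilon_i/2)\big)^w\leq e^{w\epsilon_i^2/4}.
\end{equation}
Define the overlap $\omega(x)=\min\{qP_1(x),(1-q)P_0(x)\}$. By Markov's inequality under $P_1$ and the bound $e^{w\epsilon_i^2/4}\leq q^{-1/2}$,
\begin{equation}\label{eq:overlap}
\sum_x\omega(x)\geq q\Big\{1-P_1\Big(\frac{P_1(X)}{P_0(X)}>\frac{1-q}q\Big)\Big\}\geq q\Big(1-\frac{\sqrt q}{1-q}\Big)\geq\frac q2 .
\end{equation}

Independently give each pair in pool $i$ type $1$ with probability $q_i$, and type $0$ otherwise. Let $z_i=\epsilon_i+\cdots+\epsilon_r$ and $z_{r+1}=0$. We describe two scenarios. In each, utilities that are not specified equal zero.

\smallskip
\emph{Scenario 1.} Object $1$ has utility $z_1=z$. A type-$1$ pair in pool $i$ has $(u_a,u_b)=(z_{i+1},z_i)$. A type-$0$ pair is discarded. A type-$1$ pair is linked with probability $\omega(X)/\{qP_1(X)\}$ and is parked otherwise.

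\smallskip
\emph{Scenario 0.} A type-$1$ pair in pool $i$ has $(u_a,u_b)=(0,\epsilon_i)$. A type-$0$ pair is linked with probability $\omega(X)/\{(1-q)P_0(X)\}$ and is discarded otherwise. A type-$1$ pair is discarded with probability $\omega(X)/\{qP_1(X)\}$ and is parked otherwise.

\smallskip
Given the types, each scenario specifies a utility vector with $\osc(u^*)\leq1$ and a legitimate schedule. After averaging over the types, the pairs are independent, and in both scenarios
\begin{equation}\label{eq:joint}
\PP(X=x,\text{ label})=\begin{cases}\omega(x)&\text{for linked},\\ qP_1(x)-\omega(x)&\text{for parked},\\ (1-q)P_0(x)&\text{for discarded}.\end{cases}
\end{equation}
Given $X$ and the label, the order of the wins is uniform in both scenarios. Thus the first-round data and the labels have the same joint law.

In Scenario 1, every object in $Q_i$ has utility $z_i$. In Scenario 0, every object in a cluster has utility zero, because linked pairs have type $0$. On $\mathcal G$, the second-round outcomes are therefore independent fair coin flips in both scenarios. Hence the two laws of the data, restricted to $\mathcal G$, coincide.

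By \eqref{eq:overlap} and \eqref{eq:joint}, the number of linked pairs in pool $i$ is binomial with mean at least $2g_i$. The number of linked or parked pairs is binomial with mean $4g_i$. Chernoff's inequality and \eqref{eq:params} give
\begin{equation}\label{eq:good}
\PP(\mathcal G^c)\leq\sum_{i\leq r}\big(e^{-g_i/4}+e^{-4g_i/3}\big)\leq2/n .
\end{equation}

The target $u_1^*-u_2^*$ equals $z$ in Scenario 1 and $0$ in Scenario 0. Every value of $\widehat\theta$ is at distance at least $z/2$ from one of them, so the two error probabilities sum to at least $1-2/n$. One of them is at least $1/2-1/n$. The same then holds conditionally on some realization of the types.
\end{proof}

The steps $\epsilon_i$ may be decreased freely. Lemma~\ref{lem:two} thus shows that any class containing all these pairs of utilities and schedules has minimax risk at least
\begin{equation}\label{eq:lb}
c\min\Big\{1,\ \sum_{i\leq r}\sqrt{\log(1/q_i)/w}\Big\}.
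\end{equation}
In all applications below, $w\leq Cn^A$. The budget of $n^{A+3}$ comparisons is then respected for large $n$.

\subsection{Lower Bounds in Theorems~\ref{thm:lower} and \ref{thm:minimax}}

Let $\varrho(k)=\sqrt{\Lambda(1)/\Lambda(k)}$. The assumptions imply that $\varrho(k)$ and $k/\varrho(k)$ are nondecreasing, and that $1\leq\varrho(k)\leq k^{\alpha/2}$. Put $J_0=\lceil J/4\rceil$ and $J_1=J-15$. For $j=J_0,\ldots,J_1$, in this order, create $r_j=\lceil\varrho(2^j)\rceil$ pools, each with parameters
\[
g^{(j)}=\lceil2^j/\varrho(2^j)\rceil,\qquad m^{(j)}=64\,g^{(j)}\lceil2^{(J_1-j)/2}\rceil .
\]

We first check \eqref{eq:params}. The numbers $g^{(j)}$ are nondecreasing, and $g^{(J_0)}\geq2^{J_0(1-\alpha/2)}\geq8\log n$ for large $n$. Since $r_jg^{(j)}\leq4\cdot2^j$,
\[
\sum_jr_jm^{(j)}\leq512\sum_{j\leq J_1}2^{(J_1+j)/2}\leq2^{11+J_1}\leq n/16 .
\]

Next we check the profile. If pool $i$ belongs to scale $j$, then $g_1+\cdots+g_i\leq8\cdot2^j$. Hence
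\[
\frac{(2k)\wedge(g_1+\cdots+g_i)}{g_i}\leq8\Big(\frac k{2^j}\wedge1\Big)\varrho(2^j)\leq8\varrho(k).
\]
The last step uses the monotonicity of $\varrho$ if $k\geq2^j$, and that of $k/\varrho(k)$ if $k<2^j$. With $w=\lceil64\Lambda(1)/c_0\rceil$, Lemma~\ref{lem:ladder} gives $\Lambda_L(k)\geq\Lambda(k)$ for all $k\leq n/2$.

At scale $j$ we have $\log(1/q_i)\geq c\log(2n/2^j)$ and $r_j/\sqrt w\geq c\Lambda(2^j)^{-1/2}$. The sum in \eqref{eq:lb} is therefore at least
\[
c\sum_{j=J_0}^{J_1}\tau_j,\qquad\text{where}\quad\tau_j=\sqrt{\log(2n/2^j)/\Lambda(2^j)} .
\]
The omitted scales change this by at most a constant factor. Indeed, since $\Lambda$ is nonincreasing, each $\tau_j$ with $j<J_0$ is at most a constant times $\tau_{j+J_0}$, and $2J_0\leq J_1$ for large $n$. Since $k^2\Lambda(k)$ is nondecreasing, each of the last $15$ terms is at most a constant times $\tau_{J_1}$. This proves Theorem~\ref{thm:lower}.

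For Theorem~\ref{thm:minimax}, take $\Lambda\equiv\lambda$. Lemma~\ref{lem:profile} gives $\lambda_2(L)\geq\Lambda_L(n)\geq\lambda$, and $\sum_{j\leq J}\sqrt{\log(2n/2^j)}\asymp(\log n)^{3/2}$. \qed

\subsection{Lower Bound in Theorem~\ref{thm:resistance}}

Take $r=\lfloor\sqrt n/23\rfloor$, $g_i=r$, $m_i=64r$ and $w=\lceil38/R_0\rceil$. Then \eqref{eq:params} holds for large $n$. Since $\sum_i1/g_i=1$, Lemma~\ref{lem:ladder} gives $R(L)\leq38/w\leq R_0$. The sum in \eqref{eq:lb} is at least $r/\sqrt w\geq c\sqrt{nR_0}$. \qed

\subsection{Proof of Theorem~\ref{thm:wald}}

Take
\[
r=\lfloor\tfrac15\log_2n\rfloor,\quad g_i=2^i\lceil8\log n\rceil,\quad m_i=\lfloor n^{0.9}\rfloor,\quad w=\lceil4\lambda/c_0\rceil,\quad
\epsilon_i=\epsilon=\frac1r\wedge\sqrt{\frac{\log n}{5w}}.
\]
Let $z_n=r\epsilon$, which has the stated order. For large $n$, \eqref{eq:params} holds and $\kappa(k)\leq2$. Lemmas~\ref{lem:ladder} and \ref{lem:profile} give $\lambda_2(L)\geq\lambda$. With $P_0$ and $P_1$ as in Lemma~\ref{lem:two}, the schedule $\mathsf S_n$ links a pair in pool $i$ with probability
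\begin{equation}\label{eq:posterior}
\frac{q_iP_1(X)}{q_iP_1(X)+(1-q_i)P_0(X)}
\end{equation}
and discards it otherwise.

For the mixture in (i), draw types and utilities as in Scenario 1, link all type-$1$ pairs, and discard all others. Given the types, this is a fixed design with $u_1-u_2=z_n$. By Bayes' rule, the conditional law of the labels given the first-round data is exactly \eqref{eq:posterior}. The bound \eqref{eq:good} holds for this mixture, and on $\mathcal G$ the second round consists of fair coin flips.

The total variation distance in (i) is thus at most $2/n$ plus the distance between the two laws of the first-round win counts. We bound the latter by the second moment method for sparse mixtures \cite{Ingster}. By \eqref{eq:chi}, the $\chi^2$-divergence of the mixture from the law under $u^*=0$ is at most
\[
\prod_{i\leq r}\big(1+q_i^2n^{1/20}\big)^{m_i}-1\leq\exp\big\{Cn^{0.4+0.05-0.9}(\log n)^2\big\}-1\to0 .
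\]
This proves (i).

For (ii), the rate \eqref{eq:fixed} is $o(z_n)$ when $\lambda/(\log n)^2\to\infty$. It holds uniformly over the fixed designs in the mixture, as one sees by applying it along a worst-case sequence. Under the mixture, with probability tending to one, the MLE therefore exists, $\uh_1-\uh_2\geq z_n/2$ and $\osc(\uh)\leq2$. By (i), the same holds under $\mathsf S_n$ with $u^*=0$. On this event $I_N(\uh)\succeq cL$, so the plug-in standard error of $\uh_1-\uh_2$ is at most $C/\sqrt\lambda$. The Wald statistic is at least $cz_n\sqrt\lambda$, which tends to infinity. \qed

\section{Proofs of the Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:profile}}

Let $\|v\|_0\leq n/2$ and let $\bar v$ be the mean of the entries of $v$. The Cauchy--Schwarz inequality gives $\|v-\bar v\|_2^2\geq\|v\|_2^2/2$. Hence $\Lambda_H(n)\geq\lambda_2(H)/2$.

Conversely, let $v\perp\one$ have median $a$. The vectors $v^+=(v-a)_+$ and $v^-=(a-v)_+$ each have at most $n/2$ nonzero entries. Comparing the quadratic forms edge by edge,
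\[
v^\top Hv\geq(v^+)^\top Hv^++(v^-)^\top Hv^-\geq\Lambda_H(n)\|v-a\|_2^2\geq\Lambda_H(n)\|v\|_2^2 .
\]
Thus $\lambda_2(H)\geq\Lambda_H(n)$.

If $\|v\|_0\leq k\wedge(n/2)$, then $v$ has a zero entry, so $\|v\|_2^2\leq k\osc(v)^2\leq kR(H)\,v^\top Hv$. The bounds on $\Gamma(H)$ follow by summing over $j$. \qed

\subsection{Proof of Lemma~\ref{lem:verify}}

In each case, $\F_{s-1}$ contains everything that precedes the outcome of step $s$, including the set to be compared.

\smallskip
\emph{Case (i).} A step is a choice $Y$ from an $\F_{s-1}$-measurable set $S$, and $f_s(u)=-\frac12\log p_Y(u;S)$. Let $p=p(u^*;S)$, and define $H_s$ by $v^\top H_sv=\Var_p(v)/(8e)$. Condition (a) was proved in Proposition~\ref{prop:basic}. Condition (c) holds with $b=1$, because $\|\nabla f_s\|_1\leq1$.

For (b), let $v\in\mathcal V$ and $K(x)=\log\sum_{j\in S}p_je^{xv_j}$. By \eqref{eq:tilt}, $K''\geq e^{-1}\Var_p(v)$ on $[0,1]$. Since $K(0)=0$,
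\begin{equation}\label{eq:affinity}
\EE\big[e^{f_s(u^*)-f_s(u^*+v)}\mid\F_{s-1}\big]=\exp\{K(1/2)-K(1)/2\}\leq\exp\Big\{-\frac{\Var_p(v)}{8e}\Big\}.
\end{equation}

\smallskip
\emph{Case (ii).} Consider a comparison of size $m$ with weight $a\leq1/m$. Let $f_s$ be half its contribution to $l_2$, and let $H_s$ be its contribution to $I_N(u^*)/(8e)$. The latter depends only on the compared set and the weight. Condition (a) holds as before, and (c) holds with $b=n$.

For (b) we use Hoeffding's device of averaging over independent blocks \cite{Hoeffding}. Number the compared objects $1,\ldots,m$, and group the pairs $\{j,k\}$ by the value of $j+k$ modulo $m$. The pairs within a group are disjoint. By the Gumbel representation, their outcomes are independent and follow the BT model.

Let $W_\nu$ be the product, over the pairs in group $\nu$, of the square roots of the pairwise likelihood ratios of $u^*+v$ to $u^*$. Then $e^{f_s(u^*)-f_s(u^*+v)}=\prod_\nu W_\nu^a$. Since $ma\leq1$, H\"older's inequality gives
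\[
\EE\Big[\prod_\nu W_\nu^a\ \Big|\ \F_{s-1}\Big]\leq\prod_\nu\EE[W_\nu\mid\F_{s-1}]^a .
\]
By independence within groups and \eqref{eq:affinity} applied to each pair, the right side is at most $\exp(-v^\top H_sv)$.

\smallskip
\emph{Case (iii).} The probability of a given list on a set $T$ is
\[
P_u=\int_{\mathcal C}\prod_{j\in T}\varphi(x_j-u_j)\,dx,
\]
where $\mathcal C\subseteq\R^T$ is defined by inequalities of the form $x_j\geq x_k$. The set $\mathcal C$ is convex and is closed under $\vee$, $\wedge$ and shifts. In particular, $f_s=-\frac12\log P_u$ is shift invariant.

For real $x,x',y,y'$, concavity of $\log\varphi$ gives
\[
\varphi(x-y)\,\varphi(x'-y')\leq\varphi(x\vee x'-y\vee y')\,\varphi(x\wedge x'-y\wedge y').
\]
The four functions theorem \cite[Theorem 2.1]{KR} states that, for nonnegative functions, $\psi_1(x)\psi_2(x')\leq\psi_3(x\vee x')\psi_4(x\wedge x')$ for all $x,x'$ implies $\int\psi_1\int\psi_2\leq\int\psi_3\int\psi_4$. Applied to the four integrands, it gives $P_uP_{u'}\leq P_{u\vee u'}P_{u\wedge u'}$. This proves (a).

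Marginals of log-concave functions are log-concave \cite{Prekopa}, so $f_s$ is a finite convex function and is locally Lipschitz. Up to relabeling there are finitely many lists, and $\osc(u^*)\leq B$. The Lipschitz constant in (c) can therefore be chosen to depend only on $\varphi$, $B$ and $M$.

For (b), let $v\in\mathcal V$ be nonconstant on $T$, the other case being trivial. Let $j$ and $k$ maximize and minimize $v$ over $T$. Write $\Phi$ for the distribution function of $\varphi$, and $\psi(u)$ for the probability that $j$ comes first. The function $\psi$ is shift invariant and is nonincreasing in each coordinate other than $j$. Whenever $\osc(u)\leq B+1$,
\[
-\partial_k\psi(u)=\int\varphi(x-u_j)\varphi(x-u_k)\prod_{i\in T\setminus\{j,k\}}\Phi(x-u_i)\,dx\geq c .
\]
It follows that
\[
\psi(u^*+v)-\psi(u^*)\geq\psi(u^*-(v_j-v_k)e_k)-\psi(u^*)\geq c(v_j-v_k).
\]
Thus the laws of the list under $u^*$ and $u^*+v$ are at total variation distance $d\geq c(v_j-v_k)$. The expectation in (b) is their Hellinger affinity, which is at most $\sqrt{1-d^2}\leq e^{-d^2/2}$. Finally, $(v_j-v_k)^2\geq M^{-2}\sum_{\{i,i'\}\subseteq T}(v_i-v_{i'})^2$. Hence (b) holds with $H_s$ equal to $c$ times the contribution of $T$ to $L_N$. Enlarging $b$ ensures that $\tr H_s\leq b$. \qed

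\subsection{Proof of Lemma~\ref{lem:ladder}}\label{app:ladder}

Off $\mathcal G$, the graph contains $w$ copies of the complete graph. Then $\lambda_2(L)\geq wn$ and $R(L)\leq2/(wn)$, so both claims hold. Assume now that $\mathcal G$ occurs, and put $g_{r+1}=g_r$. Then
\[
g_i\leq|Q_i|\leq17g_i\quad(i\leq r),\qquad|Q_{r+1}|\geq3n/4\geq g_{r+1}.
\]

Fix $v\in\R^n$ and let $\mathcal E=v^\top Lv/w$. Let $x_i$ be the mean of $v$ on $Q_i$, and let $V_i=\sum_{j\in Q_i}(v_j-x_i)^2$. The edges inside $Q_i$ contribute $|Q_i|V_i\geq V_i$ to $\mathcal E$, so $\sum_iV_i\leq\mathcal E$. For a linked pair $(a,b)$ in pool $i$,
\[
(x_i-x_{i+1})^2\leq3\big\{(x_i-v_b)^2+(v_b-v_a)^2+(v_a-x_{i+1})^2\big\}.
\]
Sum this over $g_i$ linked pairs in each pool. Since the pairs are disjoint,
\begin{equation}\label{eq:D}
\mathcal D:=\sum_{i\leq r}g_i(x_i-x_{i+1})^2\leq3\mathcal E .
\end{equation}

\smallskip
\emph{Step I: Resistance.} The value of $v$ at a pendant object differs from the value at its partner by at most $\sqrt{\mathcal E}$. The value at an object of $Q_i$ differs from $x_i$ by at most $\sqrt{\mathcal E}$. By \eqref{eq:D} and the Cauchy--Schwarz inequality, any two cluster means differ by at most $(3\mathcal E\sum_{i\leq r}1/g_i)^{1/2}$. Hence $\osc(v)^2\leq(32+6\sum_{i\leq r}1/g_i)\,\mathcal E$, which is the bound on $R(L)$.

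\smallskip
\emph{Step II: Profile.} Suppose that $\|v\|_0\leq k\leq n/2$, and write $\kappa=\kappa(k)$. Call $Q_i$ \emph{full} if $v$ is nonzero on more than two thirds of it. The cluster $Q_{r+1}$ is not full. If $Q_i$ is not full, then $|Q_i|x_i^2\leq3V_i$. Therefore
\[
\mathcal N:=\sum_{i:\,Q_i\text{ not full}}|Q_i|x_i^2\leq3\mathcal E .
\]
The sum of $g_i$ over the full clusters is at most $3k/2$.

Consider a maximal run $Q_{i_0},\ldots,Q_{i_1}$ of full clusters, and let $G_i=g_{i_0}+\cdots+g_i$. Then $G_i\leq\kappa g_i$ along the run, and $Q_{i_1+1}$ is not full. Summation by parts gives
\[
\sum_{i=i_0}^{i_1}g_ix_i^2=\sum_{i=i_0}^{i_1}G_i(x_i^2-x_{i+1}^2)+G_{i_1}x_{i_1+1}^2
\leq\kappa\sum_{i=i_0}^{i_1}g_i|x_i^2-x_{i+1}^2|+\kappa|Q_{i_1+1}|x_{i_1+1}^2 .
\]
Let $\mathcal M=\sum_{i\leq r+1}g_ix_i^2$. Since the $g_i$ are nondecreasing, the Cauchy--Schwarz inequality gives $\sum_{i\leq r}g_i|x_i^2-x_{i+1}^2|\leq2\sqrt{\mathcal D\mathcal M}$. Summing over the runs and adding the clusters that are not full, we obtain $\mathcal M\leq2\kappa\sqrt{\mathcal D\mathcal M}+2\kappa\mathcal N$. Hence
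\[
\mathcal M\leq4\kappa^2\mathcal D+4\kappa\mathcal N\leq24\kappa^2\mathcal E .
\]

The sum of $v_j^2$ over the clusters equals $\sum_i(V_i+|Q_i|x_i^2)$, which is at most $\mathcal E+17\mathcal M+\mathcal N\leq412\kappa^2\mathcal E$. A pendant object $b$ with partner $a$ satisfies $v_b^2\leq2v_a^2+2(v_a-v_b)^2$, and distinct pendant objects have distinct partners. Altogether $\|v\|_2^2\leq1238\kappa^2\mathcal E$, which proves the lemma with $c_0=1/1238$. \qed

\end{document}
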